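\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathcal E^+}
\newcommand{\MM}{\mathfrak M^+}
\newcommand{\K}{\mathfrak K}
\newcommand{\PP}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Minimum Riesz energy problems on arbitrary sets]{Minimum Riesz energy problems with external fields on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 31C15}
\keywords{Gauss variational problem; inner Riesz balayage; inner equilibrium measure; non-closed conductors; critical charge}

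\begin{abstract}
For the Riesz kernel $|x-y|^{\alpha-n}$ on $\Rn$, $0<\alpha\le2$, $\alpha<n$, we give a necessary and sufficient condition for the Gauss functional with external field $f$ to have a minimizer among the probability measures concentrated on a set $A$. The set is arbitrary, and the field is only assumed universally measurable. For $f=-U^\omega$, $\omega\ge0$, this removes both hypotheses from a theorem of Zorii: that the cone of measures of finite energy on $A$ be strongly closed, and that the balayage $\omega^A$ have finite energy. For $\alpha<2$, Zorii's criterion turns out to hold unchanged on every Borel set having positive upper Lebesgue density at its missing boundary points, provided $\omega$ does not charge them. This density condition is sharp. For any $A$ and $f$, the numbers $q>0$ such that the problem with the field $qf$ is solvable form a half-line (possibly empty). This fails for every $\alpha\in(2,n)$, where any nonempty closed subset of a certain interval can be prescribed instead.
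\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

Let $n\ge2$ and $0<\alpha<n$. We study minimum energy problems with external fields for the Riesz kernel $|x-y|^{\alpha-n}$ on $\Rn$, in the notation of Zorii \cite{Z}. Except in Lemma~\ref{frost} and Theorem~\ref{th-big}, we assume $\alpha\le2$.

For positive Radon measures $\mu,\nu$ put
\[U^\mu(x):=\int|x-y|^{\alpha-n}\,d\mu(y),\qquad\langle\mu,\nu\rangle:=\int U^\mu\,d\nu,\qquad\|\mu\|^2:=\langle\mu,\mu\rangle.\]
Let $\MM$ consist of the positive measures with $U^\mu\not\equiv\infty$, and $\E$ of those with $\|\mu\|<\infty$. On differences of measures from $\E$, $\|\cdot\|$ is a pre-Hilbert norm; it defines the \emph{strong} topology. A measure is \emph{concentrated} on $A\subset\Rn$ if $\Rn\setminus A$ is negligible for it, and $\E(A)$ is the cone of such measures in $\E$. Inner capacity is denoted by $c_*$, or by $c$ for Borel sets, and ``n.e.'' means outside a set of inner capacity zero. We write $|E|$ for Lebesgue measure and $B(x,r)$ for open balls.

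Fix a set $A$ with $c_*(A)>0$ and a universally measurable $f:\Rn\to[-\infty,\infty]$ which is finite n.e.\ on $A$. Let $\breve{\mathcal E}^+_f(A)$ be the class of probability measures $\mu\in\E(A)$ with $f\in L^1(\mu)$, and let
\[I_f(\mu):=\|\mu\|^2+2\int f\,d\mu,\qquad w_f(A):=\inf_{\mu\in\breve{\mathcal E}^+_f(A)}I_f(\mu)<\infty.\]
Our conventions only exclude the case $\breve{\mathcal E}^+_f(A)=\varnothing$, since $A$ can always be replaced by $A\cap\{|f|<\infty\}$.

\begin{problem}\label{pr}
Decide whether there is $\lambda_{A,f}\in\breve{\mathcal E}^+_f(A)$ with $I_f(\lambda_{A,f})=w_f(A)$.
\end{problem}

There is at most one solution, by strict convexity. It has the following well-known characterization, cf.\ \cite[Theorem~1.2]{Z}.

\begin{lemma}\label{frost}
Let $0<\alpha<n$, $\lambda\in\breve{\mathcal E}^+_f(A)$, and $c_0:=\int(U^\lambda+f)\,d\lambda$. Then $\lambda=\lambda_{A,f}$ if and only if $U^\lambda+f\ge c_0$ n.e.\ on $A$. In that case equality holds $\lambda$-a.e., and we write $c_{A,f}:=c_0$.
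\end{lemma}

Indeed, $I_f$ is convex, and its derivative at $\lambda$ in the direction $\mu-\lambda$ is $2\int(U^\lambda+f-c_0)\,d\mu$.

Our starting point is the main theorem of \cite{Z}. Here $\omega^A$ is the inner balayage of $\omega$ onto $A$. This notion, the inner equilibrium measure $\gamma_A$, and the set $A_R$ of inner regular points of $A$ are recalled in Section~\ref{sec-pre}.

\begin{theorem}[{Zorii \cite[Theorem~2.6]{Z}}]\label{th-Z}
Let $f=-U^\omega$, $\omega\in\MM$. Assume that
\begin{itemize}
\item[$(\mathcal H_1)$] $\E(A)$ is strongly closed;
\item[$(\mathcal H_3)$] $\omega^A\in\E$.
\end{itemize}
Then $\lambda_{A,f}$ exists if and only if $c_*(A)<\infty$ or $\omega^A(\Rn)\ge1$.
\end{theorem}

Without $(\mathcal H_1)$, which fails already for an open ball if $\alpha>1$, a minimizing sequence may deposit mass at finite points outside $A$. Without $(\mathcal H_3)$, it may lose mass at infinity however large the attracting charge is. Theorem~\ref{th-Z} becomes false if either hypothesis is dropped (Section~\ref{sec-ex}). We solve Problem~\ref{pr} with neither of them, and with no restriction on the form of $f$.

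\section{Main results}

Throughout we write
\[u:=-f,\qquad E_r:=A\cap\{u>r\},\qquad C(r):=c_*(E_r).\]
Let $\K$ be the family of compact sets $K\subset A$, the empty set included, such that $u|_K$ is finite and continuous. Define the convex nonincreasing function
\begin{equation}\label{M}
M(t):=\sup_{K\in\K}\int(u-t)\,d\gamma_K\in[0,\infty],\qquad t\in\R,
\end{equation}
and set $M(\infty):=0$, $M(-\infty):=\infty$. We shall see that $w_f(A)>-\infty$ if and only if
\begin{equation}\label{fin}
\int_a^\infty rC(r)\,dr<\infty\quad\text{for some }a>0.
\end{equation}

\subsection{On the solvability of Problem~\ref{pr} for $f=-U^\omega$}
Let $\omega\in\MM$ and $u=U^\omega$. Then
\[M(t)=\sup_{K\in\K}\bigl\{\omega^K(\Rn)-t\,c(K)\bigr\}.\]
Put $g:=0$ outside $A_R$, and
\[g(x):=\inf\left\{\frac{U^\omega(x)-U^{\omega^K}(x)}{1-U^{\gamma_K}(x)}:\ K\in\K,\ U^{\gamma_K}(x)<1\right\},\qquad x\in A_R.\]
Let $\ell\in[0,\infty]$ be the infimum of all $t>0$ with the following two properties (as usual, $\inf\varnothing=\infty$):
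\begin{itemize}
\item[(A)] $c_*(A\cap\{U^\omega>t\})<\infty$;
\item[(B)] the set $\{g>t\}\setminus A$ is $\omega^A$-negligible.
\end{itemize}
Property (A) controls the loss of mass at infinity, and (B) the loss at finite points.

\begin{theorem}\label{th-main}
Let $A$ and $\omega\in\MM$ be arbitrary, and let $f=-U^\omega$. Then $\lambda_{A,f}$ exists if and only if \eqref{fin} holds and either
\begin{equation}\label{alt1}
c_*(A)<\infty\quad\text{and}\quad\omega^A+\gamma_A\text{ is concentrated on }A,
\end{equation}
or
\begin{equation}\label{alt2}
\sup_{K\in\K}\bigl\{\omega^K(\Rn)-\ell\,c(K)\bigr\}=M(\ell)\ge1.
\end{equation}
Moreover, $M(0)=\omega^A(\Rn)$. If $\lambda_{A,f}$ exists, then $c_{A,f}$ has the sign of $1-\omega^A(\Rn)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $A$ be arbitrary and $f=-U^\omega$, $\omega\in\MM$.
\begin{itemize}
\item[\rm(i)] If $\omega^A\in\E(A)$, then $\lambda_{A,f}$ exists if and only if either $\omega^A(\Rn)\ge1$, or $c_*(A)<\infty$ and $\gamma_A\in\E(A)$.
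\item[\rm(ii)] If $\omega^A(\Rn)\le1$, then $\omega^A\in\E(A)$ is necessary for $\lambda_{A,f}$ to exist.
\item[\rm(iii)] If $\omega^A(\Rn)<\infty$, then $(\mathcal H_3)$ is equivalent to $w_f(A)>-\infty$.
\end{itemize}
\end{corollary}

When they have finite energy, $\omega^A$ and $\gamma_A$ lie in the strong closure of $\E(A)$. Hence (i) contains Theorem~\ref{th-Z}.

\subsection{A geometric condition for $\alpha<2$}
For $\alpha<2$, a weak measure-theoretic condition excludes any loss of mass at finite points. Note that $A_R\setminus A\subset\partial A\setminus A$.

\begin{theorem}\label{th-geo}
Let $\alpha<2$, let $A$ be a Borel set such that
\begin{equation}\label{dens}
\limsup_{r\to0}\,r^{-n}|A\cap B(x,r)|>0\quad\text{for n.e. }x\in A_R\setminus A,
\end{equation}
and let $\omega(A_R\setminus A)=0$. Then {\rm(B)} and the second condition in \eqref{alt1} can be omitted in Theorem~\ref{th-main}. In particular, if $\omega^A\in\E$, then $\lambda_{A,f}$ exists if and only if $c(A)<\infty$ or $\omega^A(\Rn)\ge1$.
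\end{theorem}

This applies, for instance, to all open sets with the interior cone property. It is false for $\alpha=2$, and \eqref{dens} cannot be replaced by any lower bound that tends to zero with $r$ (Examples~\ref{ex2} and~\ref{ex3}).

\subsection{Arbitrary external fields}
For general $f$, we introduce an upper regularization $h$ of $u|_A$, and the set where it agrees with $u$:
\[h(x):=\sup\{r\in\R:\ x\in(E_r)_R\},\qquad A_f:=\{x\in A:\ u(x)=h(x)\},\]
where $\sup\varnothing=-\infty$. With $\varepsilon_x$ the unit mass at $x$, put
\begin{gather*}
S_t:=\Bigl\{x\in\Rn:\ h(x)-t\ge\int(u-t)\,d\varepsilon_x^K\ \text{ for all }K\in\K\Bigr\},\\
\ell_\infty:=\inf\{r\in\R:\ C(r)<\infty\}.
\end{gather*}

\begin{theorem}\label{th-gen}
Let $A$ and $f$ be arbitrary. Then $w_f(A)>-\infty$ if and only if \eqref{fin} holds. Assume this. For $t>\ell_\infty$, the sets $S_t$ are Borel, decreasing in $t$, and of finite capacity, and the measure
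\begin{equation}\label{BR}
\mu_t:=\int_t^\infty\gamma_{S_r}\,dr
\end{equation}
has finite energy and total mass $M(t)<\infty$. Let $L\in[-\infty,\infty]$ be the infimum of those $t>\ell_\infty$ for which $\mu_t$ is concentrated on $A_f$. Then
\[\lambda_{A,f}\text{ exists}\iff M(L)\ge1.\]
In that case $\lambda_{A,f}$ is given by \eqref{BR} and $c_{A,f}=-t$, where $t$ is the unique root of $M(t)=1$.
\end{theorem}

If $A$ is universally measurable, the condition defining $L$ says that the unweighted equilibrium measures $\gamma_{S_r}$ are concentrated on $A_f$ for almost all $r>t$.

\begin{corollary}\label{cor-q}
For any $A$ and $f$ there is $m_*\in[0,\infty]$ such that, for $q>0$, $\lambda_{A,qf}$ exists if and only if $qm_*\ge1$. Namely, $m_*=M(L)$ if \eqref{fin} holds, and $m_*=0$ otherwise.
\end{corollary}

\subsection{On the range of $\alpha$}
The restriction $\alpha\le2$ in Corollary~\ref{cor-q} is necessary. For $\alpha>2$, solvability on arbitrary sets is not governed by any critical charge.

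\begin{theorem}\label{th-big}
Let $2<\alpha<n$.
\begin{itemize}
\item[\rm(i)] There are a bounded Borel set $A$ and $\omega\in\E$ such that, for $f=-U^\omega$, $\lambda_{A,qf}$ exists for all small $q>0$, but not for $q=1$.
\item[\rm(ii)] There are $0<q_1<q_2$ with the following property. For every nonempty closed $Q\subset[q_1,q_2]$ there are a bounded Borel set $A$ and a Borel field $f$ such that
\[\{q\in[q_1,q_2]:\ \lambda_{A,qf}\text{ exists}\}=Q.\]
\end{itemize}
\end{theorem}

\subsection{On the novelty of the results}
Theorem~\ref{th-Z} improved results of Dragnev, Orive, Saff and Wielonsky \cite{DOSW} and of Zorii \cite{Z-R}. Analogues for signed $\omega$, for $\alpha>2$, and for kernels on locally compact spaces are given in \cite{Z-ps,Z-gen,Z-Fug}. These three papers assume $(\mathcal H_1)$, together with finite energy or boundedness conditions on $\omega$. Shu \cite{Shu} obtained a sufficient and almost necessary condition for a class of subharmonic kernels, for continuous fields with a limit at infinity, on the whole space and on curved half-spaces. For $f=0$ and arbitrary $A$, see \cite[Section~6]{Z-cap}. What is new here is, above all, that $A$ and $f$ are unrestricted, so that mass can be lost at finite points. Theorems~\ref{th-main} and~\ref{th-gen} determine exactly when this happens, and Theorem~\ref{th-big} shows that the answer depends on more than the perfectness of the kernel.

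Several ideas are borrowed. Extremal measures are used as in \cite{Z,Z-R}, and those below are close to Fuglede's capacitary measures of functions \cite{F2}. Formula \eqref{BR} is a Riesz analogue of the formula of Buyarov and Rakhmanov \cite{BR}, and \eqref{M} is a variant of the Mhaskar--Saff functional \cite{MS}. Functions like $g$, and the associated families of obstacle problems, occur in the work of El Karoui and F\"ollmer \cite{EF} and F\"ollmer and Knispel \cite{FK}. Lemma~\ref{l-fin} rests on the capacitary strong type inequality \cite[Section~7.1]{AH}, whose short proof we include. Lemma~\ref{l-dens}(i) is an analytic form of the Ikeda--Watanabe formula \cite{IW}. That $\alpha$-harmonic measure does not charge the boundary was proved by Bogdan \cite{Bo} for Lipschitz domains, and by Wu \cite{Wu} under uniform volume conditions. Lemma~\ref{l-dens}(ii) is a pointwise version.

\section{Preliminaries}\label{sec-pre}

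\subsection{On energy and capacity}
The following facts can be found in \cite[Chapters~I, II]{L} and \cite{F1}.
\begin{itemize}
\item[(P1)] $\E$ is strongly complete, and strong convergence in $\E$ implies vague convergence. A norm-bounded sequence in $\E$ has a vaguely convergent subsequence. If such a sequence $(\nu_j)$ converges vaguely to $\nu$, then $\nu\in\E$ and $\langle\nu_j,\sigma\rangle\to\langle\nu,\sigma\rangle$ for all $\sigma\in\E$. Total mass, energy, and $U^\mu(x)$ are vaguely lower semicontinuous in $\mu$. Measures whose potentials agree Lebesgue-a.e.\ coincide.
\item[(P2)] If $\mu\in\E$, $\nu\in\MM$, $a\ge0$, and $U^\mu\le U^\nu+a$ holds $\mu$-a.e., then it holds everywhere \cite[Theorems~1.27, 1.29]{L}.
\item[(P3)] For any set $E$ and universally measurable $N$, $c_*(E\cap N)=0$ if and only if $\mu(N)=0$ for all $\mu\in\E(E)$. If $\mu\in\E(E)$, then $\mu(\Rn)\le c_*(E)^{1/2}\|\mu\|$. If $U^\nu\ge a>0$ n.e.\ on $E$, then $c_*(E)\le\nu(\Rn)/a$ and $c_*(E)\le\|\nu\|^2/a^2$.
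\end{itemize}

\subsection{On inner balayage and inner equilibrium measures}
Let $E\subset\Rn$ be arbitrary and $\zeta\in\MM$. The next facts come from \cite{Z-bal,Z-bal2}; see the survey in \cite[Section~3]{Z}.
\begin{itemize}
\item[(P4)] The inner balayage $\zeta^E$ has the least potential among those that are $\ge U^\zeta$ n.e.\ on $E$. It is additive in $\zeta$, has finite energy if $\zeta$ does, and satisfies $\langle\zeta^E,\nu\rangle=\langle\zeta,\nu^E\rangle$ for all $\nu\in\MM$. There exist $\sigma_j\in\E$ with $U^{\sigma_j}\uparrow U^\zeta$, and then $\sigma_j^E\to\zeta^E$ vaguely.
\item[(P5)] The set $E_R:=\{x:\varepsilon_x^E=\varepsilon_x\}\subset\overline E$ is Borel, $c_*(E\setminus E_R)=0$, and $U^{\zeta^E}=U^\zeta$ on $E_R$. By Wiener's criterion, $E_R$ increases with $E$, and $x\in E_R$ implies $x\in(E\cap V)_R$ for every neighborhood $V$ of $x$. If $K$ is compact and $x\notin K_R$, then $\varepsilon_x^K$ is carried by $K$ and charges no set of capacity zero. Hence $\varepsilon_x^K$ is concentrated on $K_R$ for every $x$.
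\item[(P6)] If $c_*(E)<\infty$, the inner equilibrium measure $\gamma_E$ has the least potential among those that are $\ge1$ n.e.\ on $E$. It lies in the strong closure of $\E(E)$, $\gamma_E(\Rn)=\|\gamma_E\|^2=c_*(E)$, and $U^{\gamma_E}\le1$ with equality on $E_R$. Consequently $(\gamma_E)^{E'}=\gamma_{E'}$ for $E'\subset E$. For compact $K$, $\zeta^K(\Rn)=\langle\zeta,\gamma_K\rangle$.
\end{itemize}

\begin{lemma}\label{l-easy}
{\rm(i)} If $a\in\R$ and $U^\zeta\ge a$ n.e.\ on $E$, then $U^\zeta\ge a$ everywhere on $E_R$.

{\rm(ii)} If $\sigma\in\E(E)$ and $\sigma\le\zeta$, then $\sigma=\sigma^E\le\zeta^E$.
\end{lemma}

\begin{proof}
(i) We may assume that $a>0$ and, by (P5), that $E$ is bounded. Then $U^\zeta\ge aU^{\gamma_E}$, and the right-hand side equals $a$ on $E_R$.

(ii) By (P2), a potential that is $\ge U^\sigma$ n.e.\ on $E$ is $\ge U^\sigma$ everywhere. Hence $\sigma^E=\sigma$, and $\zeta^E=\sigma+(\zeta-\sigma)^E$.
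\end{proof}

Call a Borel set $F$ \emph{stable} if the vague limit of any vaguely convergent norm-bounded sequence in $\E(F)$ is concentrated on $F$. By (P6), $\gamma_F\in\E(F)$ whenever $F$ is stable and $c(F)<\infty$.

\begin{lemma}\label{l-stable}
Closed sets and the sets $E_R$ are stable. Finite unions and countable intersections of stable sets are stable.
\end{lemma}

\begin{proof}
Let $d\rho:=e^{-|y|^2}dy$. The function
\[U^\rho(x)-U^{\rho^E}(x)=\int\bigl(U^{\varepsilon_x}-U^{\varepsilon_x^E}\bigr)\,d\rho\]
is nonnegative and vanishes exactly on $E_R$. Thus $\nu\in\E$ is concentrated on $E_R$ if and only if $\langle\nu,\rho\rangle=\langle\nu,\rho^E\rangle$, and this relation passes to the limit by (P1). For a union $F_1\cup F_2$, split each measure into its restrictions to $F_1$ and $F_2\setminus F_1$, and pass to a subsequence along which both parts converge. The remaining claims are clear.
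\end{proof}

\section{Preparatory results}

\subsection{Extremal measures of an auxiliary problem}
Let $\PP$ be the convex cone of all $\mu\in\E(A)$ with $\mu(\Rn)<\infty$ and $u\in L^1(\mu)$. For $t\in\R$ put
\[J_t(\mu):=\|\mu\|^2-2\int(u-t)\,d\mu,\qquad W(t):=\inf_{\PP}J_t,\qquad T:=\{t:\ W(t)>-\infty\}.\]

\begin{lemma}\label{l-ext}
Let $t\in T$. All minimizing sequences for $J_t$ converge strongly to one measure $\xi_t\in\E$, and $W(t)=-\|\xi_t\|^2$. Its potential $v_t:=U^{\xi_t}$ satisfies
\begin{equation}\label{obst}
v_t\ge u-t\ \text{ n.e.\ on }A,\qquad v_t\ge h-t\ \text{ on }\Rn.
\end{equation}
The set $Z_t:=\{v_t=h-t\}$ is stable, and $\xi_t$ is concentrated on $Z_t$.
\end{lemma}

\begin{proof}
The parallelogram identity gives
\[\|\mu-\nu\|^2\le2J_t(\mu)+2J_t(\nu)-4W(t),\qquad\mu,\nu\in\PP.\]
So all minimizing sequences $(\nu_j)$ have a common strong limit $\xi_t$, and $\int(u-t)\,d\nu_j$ tends to $b:=(\|\xi_t\|^2-W(t))/2$. The function $\theta\mapsto\lim_jJ_t(\theta\nu_j)=\theta^2\|\xi_t\|^2-2\theta b$, $\theta>0$, is smallest at $\theta=1$. Hence $b=\|\xi_t\|^2=-W(t)$, and
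\begin{equation}\label{slack}
\int(v_t+t-u)\,d\nu_j\to0.
\end{equation}
For $\mu\in\PP$ and $\theta>0$,
\[0\le\lim_jJ_t(\nu_j+\theta\mu)-W(t)=2\theta\int(v_t+t-u)\,d\mu+\theta^2\|\mu\|^2.\]
So $\int(v_t+t-u)\,d\mu\ge0$ for all $\mu\in\PP$. By (P3), this gives the first inequality in \eqref{obst}. In particular $v_t\ge r-t$ n.e.\ on $E_r$, hence on $(E_r)_R$ by Lemma~\ref{l-easy}(i). This is the second inequality.

For rational $r<r'$ consider the stable set $F_{r,r'}:=(E_r)_R\cup\{v_t+t\le r'\}$. The intersection of all these sets is $\{v_t+t\le h\}=Z_t$, so $Z_t$ is stable. By (P5), $u\le r$ at $\nu_j$-almost every point outside $(E_r)_R$. Thus the nonnegative integrand in \eqref{slack} exceeds $r'-r$ at $\nu_j$-almost every point outside $F_{r,r'}$, and $\nu_j(\Rn\setminus F_{r,r'})\to0$. The restrictions of $\nu_j$ to $F_{r,r'}$ therefore converge vaguely to $\xi_t$. By stability, $\xi_t$ is concentrated on every $F_{r,r'}$, hence on $Z_t$.
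\end{proof}

\begin{lemma}\label{l-mon}
Let $t\in T$ and $u_j\uparrow u$. Assume that either $u_j=u-\delta_j$ with constants $\delta_j\downarrow0$, or the $u_j$ are nonnegative Borel functions. Then the measures $\xi_t^j$ corresponding to $u_j$ converge strongly to $\xi_t$.
\end{lemma}

\begin{proof}
The cone $\PP$ is the same for $u_j$ and for $u$; in the second case this follows from $0\le u_j\le u\le v_t+t$ n.e.\ on $A$. We have $J^j_t\downarrow J_t$ on $\PP$, so $W^j(t)\downarrow W(t)$. Choose $\nu_j\in\PP$ with $J_t^j(\nu_j)\le W^j(t)+1/j$ and $\|\nu_j-\xi^j_t\|\le1/j$. Then $(\nu_j)$ is minimizing for $J_t$, and Lemma~\ref{l-ext} applies.
\end{proof}

\begin{lemma}\label{l-fin}
We have $t\in T$ if and only if $\int_0^\infty rC(t+r)\,dr<\infty$. The conditions $w_f(A)>-\infty$, $T\ne\varnothing$, and \eqref{fin} are equivalent, and they imply $(\ell_\infty,\infty)\subset T\subset[\ell_\infty,\infty)$.
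\end{lemma}

\begin{proof}
Let $t\in T$ and $r>0$. By (P2), the restriction of $\xi_t$ to $\{v_t\le r\}$ has potential $\le r$ everywhere. So its restriction to $\{v_t>r\}$ has potential $\ge r$ n.e.\ on $E_{t+2r}$, and $rC(t+2r)\le\xi_t(\{v_t>r\})$ by (P3). The integral of the right-hand side over $r>0$ is $\|\xi_t\|^2<\infty$.

Conversely, if $\int_0^\infty rC(t+r)\,dr<\infty$, then $D^2:=\sum_{k\in\mathbb Z}4^{k+1}C(t+2^k)<\infty$. Given $\mu\in\PP$, let $\tau_k$ be its restriction to $\{2^k<u-t\le2^{k+1}\}$. As the kernel is positive, $\sum\|\tau_k\|^2\le\|\mu\|^2$. By (P3),
\[\int(u-t)\,d\mu\le\sum_k2^{k+1}C(t+2^k)^{1/2}\|\tau_k\|\le D\|\mu\|,\]
whence $W(t)\ge-D^2$. This proves the first claim. The equivalence of $T\ne\varnothing$ and \eqref{fin}, and the two inclusions, follow because $C$ is nonincreasing.

If $t\in T$, then $w_f(A)\ge W(t)-2t$. Suppose, conversely, that $w_f(A)>-\infty$, and take $t\ge0$ with $w_f(A)+2t\ge0$. Let $\mu\in\PP$ have mass $m$. If $m\ge1$, then $J_t(\mu)\ge m(I_f(\mu/m)+2t)\ge0$. For $m<1$, fix $K\in\K$ with $c(K)>0$; such $K$ exists by Lusin's theorem. Then
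\[w_f(A)\le I_f\Bigl(\mu+\frac{1-m}{c(K)}\gamma_K\Bigr)\le J_t(\mu)+\frac3{c(K)}+2\max_K|f|.\]
Hence $t\in T$.
\end{proof}

\subsection{The structure of the extremal measures}

\begin{lemma}\label{l-expl}
If $t\in T$, then $Z_t=S_t$ and $\xi_t(\Rn)=M(t)$.
\end{lemma}

\begin{proof}
Let $K\in\K$. By (P5) and the continuity of $u|_K$, we have $u\le h$ on $K_R$, and so $u-t\le v_t$ there. Both $\gamma_K$ and $\varepsilon_x^K$ are concentrated on $K_R$. Therefore
\[\int(u-t)\,d\gamma_K\le\langle\xi_t,\gamma_K\rangle\le\xi_t(\Rn),\qquad\int(u-t)\,d\varepsilon_x^K\le\langle\xi_t,\varepsilon_x^K\rangle\le v_t(x).\]
Thus $M(t)\le\xi_t(\Rn)$ and $Z_t\subset S_t$.

By Lusin's theorem, $W(t)$ is the infimum of $J_t$ over the union of the cones $\E(K)$, $K\in\K$. On each of them $J_t$ is vaguely lower semicontinuous and, by (P3), coercive, so it has a minimizer $\nu$. The variations $\nu-\theta\nu|_N$, $N$ Borel, show that $U^\nu\le u-t$ holds $\nu$-a.e. By semicontinuity it holds on the whole support of $\nu$. We thus obtain a minimizing sequence $(\nu_j)$ with supports $K_j\in\K$ and $U^{\nu_j}\le u-t$ on $K_j$. Since $\nu_j^{K_j}=\nu_j$,
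\[\nu_j(\Rn)=\langle\nu_j,\gamma_{K_j}\rangle\le M(t),\qquad U^{\nu_j}(x)=\langle\nu_j,\varepsilon_x^{K_j}\rangle\le\int(u-t)\,d\varepsilon_x^{K_j}.\]
Letting $j\to\infty$ gives $\xi_t(\Rn)\le M(t)$, and $v_t\le h-t$ on $S_t$.
\end{proof}

\begin{lemma}\label{l-BR}
Assume \eqref{fin}. The sets $S_r$, $r>\ell_\infty$, decrease and have finite capacity, and
\begin{equation}\label{xi}
\xi_t=\int_t^\infty\gamma_{S_r}\,dr\quad\text{for all }t\in T.
\end{equation}
The function $M$ is finite and continuous on $(\ell_\infty,\infty)$, and $M(t)\to0$ as $t\to\infty$. If $M(\ell_\infty)<\infty$, then $\ell_\infty\in T$.
\end{lemma}

\begin{proof}
Let $s<t$ lie in $T$. We have $v_s=h-s\le v_t+t-s$ $\xi_s$-a.e., so $v_s\le v_t+t-s$ everywhere by (P2). With \eqref{obst} this shows that $S_t\subset S_s$ and that $v_s=v_t+t-s$ on $S_t$. In particular,
\begin{equation}\label{capS}
c(S_t)\le\|\xi_s\|^2(t-s)^{-2}.
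\end{equation}
As $S_t$ is stable, $\gamma_{S_t}\in\E(S_t)$ for all $t>\ell_\infty$. For $\ell_\infty<s<t$ we claim that
\begin{equation}\label{two}
v_t+(t-s)U^{\gamma_{S_t}}\le v_s\le v_t+(t-s)U^{\gamma_{S_s}}\quad\text{on }\Rn.
\end{equation}
The first inequality holds on $S_t$, which carries $\xi_t+(t-s)\gamma_{S_t}$. The second holds n.e.\ on $S_s$, which carries $\xi_s$. So both follow from (P2).

Since $\|\gamma_{S_s}-\gamma_{S_t}\|^2=c(S_s)-c(S_t)$, the map $r\mapsto\gamma_{S_r}$ is strongly continuous off a countable set, and the integral in \eqref{xi} is well defined. For fixed $x$, the function $r\mapsto U^{\gamma_{S_r}}(x)$ is bounded and monotone. Applying \eqref{two} along finer and finer partitions of $[s,t]$, we get $v_s=v_t+\int_s^tU^{\gamma_{S_r}}\,dr$, that is,
\[\xi_s=\xi_t+\int_s^t\gamma_{S_r}\,dr.\]
Hence $M(t)=\xi_t(\Rn)\le c(S_t)^{1/2}\|\xi_s\|$. This is finite, and tends to $0$ as $t\to\infty$ by \eqref{capS}. We obtain \eqref{xi} for $t>\ell_\infty$, together with $M(t)=\int_t^\infty c(S_r)\,dr$. If $\ell_\infty\in T$, Lemma~\ref{l-mon} extends \eqref{xi} to $t=\ell_\infty$.

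Finally, let $M(\ell_\infty)<\infty$, so that $\ell_\infty$ is finite. Fix $t>\ell_\infty$. For $s\in(\ell_\infty,t)$, the positive measure $\xi_s-\xi_t$ has mass at most $M(\ell_\infty)$ and potential at most $t-\ell_\infty$. So $W(s)=-\|\xi_s\|^2$ stays bounded as $s\downarrow\ell_\infty$. Since $J_s\to J_{\ell_\infty}$ pointwise on $\PP$, we get $\ell_\infty\in T$.
\end{proof}

\subsection{A density lemma}

\begin{lemma}\label{l-dens}
Let $\alpha<2$, $\zeta,\nu\in\MM$, and $a\in\R$. Suppose that $v:=a+U^\zeta-U^\nu$ is nonnegative Lebesgue-a.e., and vanishes a.e.\ on a Borel set $F$.
\begin{itemize}
\item[\rm(i)] There is $b=b(n,\alpha)>0$ such that for all Borel $E\subset F$,
\[\nu(E)\ge b\int_E\int_{\Rn}\frac{v(y)}{|x-y|^{n+\alpha}}\,dy\,dx.\]
\item[\rm(ii)] Let $N$ be a Borel set disjoint from $F$, with $\zeta(N)=0$. If $F$ has positive upper density at every point of $N$, then $\nu(N)=0$.
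\end{itemize}
\end{lemma}

\begin{proof}
Below, $b_1,b_2,b_3$ are positive constants depending only on $n$ and $\alpha$.

(i) Let $p$ be the density of the absolutely continuous part of $\nu$. For a.e.\ $x\in F$, both potentials are finite at $x$, $v(x)=0$, and $\nu(B(x,r))/|B(x,r)|\to p(x)<\infty$. Fix such an $x$, and let $\beta$ be the balayage of $\varepsilon_x$ onto $\Rn\setminus B(x,r)$. By M.~Riesz's formula \cite[Section~I.6]{L}, $\beta$ is the probability measure on $\{|y-x|>r\}$ with density
\[b_1r^\alpha(|y-x|^2-r^2)^{-\alpha/2}|y-x|^{-n}\ge b_1r^\alpha|y-x|^{-n-\alpha}.\]
The function $G:=U^{\varepsilon_x}-U^\beta$ is nonnegative and vanishes outside $B(x,r)$. Hence
\begin{align*}
b_1r^\alpha\int_{|y-x|>r}\frac{v(y)\,dy}{|y-x|^{n+\alpha}}&\le\int v\,d\beta-v(x)=\int G\,d(\nu-\zeta)\\
&\le\int_{B(x,r)}|x-y|^{\alpha-n}\,d\nu(y)=(b_2p(x)+o(1))\,r^\alpha.
\end{align*}
Divide by $r^\alpha$, let $r\to0$, and integrate over $E$.

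(ii) Fix a smooth, radial, radially nonincreasing function $\varphi$ with compact support and $\varphi=1$ on $B(0,1)$. It is the potential of a constant multiple $\psi$ of $(-\Delta)^{\alpha/2}\varphi$, and we have $\int\psi\,dy=0$ and $|\psi(y)|\le b_3(1+|y|)^{-n-\alpha}$, cf.\ \cite[Lemma~1.1]{L}. Put $\varphi_r(y):=\varphi((y-x)/r)$ and
\[P(x,r):=\int\frac{v(y)\,dy}{(r+|y-x|)^{n+\alpha}}.\]
The potential of $|\psi|$ is $O((1+|y|)^{\alpha-n})$, so Fubini's theorem applies and gives
\begin{equation}\label{up}
\int\varphi_r\,d(\nu-\zeta)=-r^{-\alpha}\int v(y)\,\psi\Bigl(\frac{y-x}r\Bigr)\,dy\le b_3r^nP(x,r).
\end{equation}
On the other hand, (i) yields
\begin{equation}\label{low}
\nu(F\cap B(x,r))\ge b\,|F\cap B(x,r)|\,P(x,r).
\end{equation}
The measures $\zeta$ and $\nu|_F$ vanish on $N$. By the differentiation theorem for Radon measures \cite[Theorem~2.12]{Ma}, for $\nu$-a.e.\ $x\in N$ we have $\nu(B(x,r))>0$ for all $r$, and
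\[\zeta(B(x,r))+\nu(F\cap B(x,r))=o\bigl(\nu(B(x,r))\bigr),\qquad r\to0.\]
Take such an $x$. Since $\varphi_r$ is an average of indicators of balls centered at $x$ with radii $O(r)$, we have $\int\varphi_r\,d\zeta\le\frac12\int\varphi_r\,d\nu$ for small $r$. Then \eqref{up} gives $\nu(B(x,r))\le2b_3r^nP(x,r)$, and \eqref{low} gives
\[\frac{|F\cap B(x,r)|}{r^n}\le\frac{2b_3}b\,\frac{\nu(F\cap B(x,r))}{\nu(B(x,r))}\to0.\]
No point of $N$ has this property, so $\nu(N)=0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{th-gen} and Corollary~\ref{cor-q}}
The assertions preceding the definition of $L$ are contained in Lemmas~\ref{l-fin}--\ref{l-BR}, which also show that $\mu_t=\xi_t$. As $M$ is convex and tends to $0$ at $+\infty$, the equation $M(t)=1$ has at most one root.

Suppose that $\lambda=\lambda_{A,f}$ exists, and put $t:=-c_{A,f}$. By Lemma~\ref{frost}, $U^\lambda\ge u-t$ n.e.\ on $A$, with equality $\lambda$-a.e. So for all $\mu\in\PP$,
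\[J_t(\mu)\ge\|\mu\|^2-2\langle\lambda,\mu\rangle\ge-\|\lambda\|^2=J_t(\lambda).\]
Thus $t\in T$, $\lambda=\xi_t$, and $M(t)=1$. Moreover, $u=v_t+t=h$ holds $\lambda$-a.e., so $\lambda$ is concentrated on $A_f$. By \eqref{xi}, so is $\mu_s\le\lambda$ for every $s>t$. Hence $L\le t$ and $M(L)\ge1$.

Conversely, let $M(L)\ge1$, so that $L<\infty$. It is immediate from \eqref{M} that $M(s)\uparrow M(L)$ as $s\downarrow L$, also when $L=-\infty$. If $M(L)>1$, continuity gives $t>L$ with $M(t)=1$. If $M(L)=1$, take $t:=L$, which lies in $T$ by Lemma~\ref{l-BR}. In both cases $\xi_t$ is a probability measure. It is the increasing limit of $\mu_s$ as $s\downarrow t$, so it is concentrated on $A_f$. Therefore $u=h=v_t+t$ holds $\xi_t$-a.e., and $\xi_t\in\breve{\mathcal E}^+_f(A)$. By \eqref{obst} and Lemma~\ref{frost}, $\xi_t=\lambda_{A,f}$.

Replacing $f$ by $qf$ does not affect \eqref{fin}, and replaces $L$ by $qL$ and $M(t)$ by $qM(t/q)$. This gives the corollary.\qed

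\subsection{Proof of Theorem~\ref{th-main}}
Here $u=U^\omega$. Fix $\sigma_j\in\E$ with $U^{\sigma_j}\uparrow u$.

\emph{Step 1: the sets $S_t$.} Outside $A_R$ we have $h=-\infty$. On $A_R$ we have $h\ge u$ by (P5), since the sets $\{u>r\}$ are open, and $h\le u$ by Lemma~\ref{l-easy}(i). Also, $\int(u-t)\,d\varepsilon_x^K=U^{\omega^K}(x)-tU^{\gamma_K}(x)$. It follows that
\begin{equation}\label{Sg}
A_f=A\cap A_R,\qquad S_t=A_R\ \ (t\le0),\qquad S_t=\{g\ge t\}\ \ (t>0).
\end{equation}

\emph{Step 2: the level $t=0$.} We claim that
\begin{equation}\label{zero}
0\in T\iff\omega^A\in\E,\qquad\text{and then }\xi_0=\omega^A.
\end{equation}
If $\omega^A\in\E$, then $J_0(\mu)=\|\mu-\omega^A\|^2-\|\omega^A\|^2$, so $0\in T$. If $0\in T$, then $v_0\ge U^{\omega^A}$ by \eqref{obst} and (P4). The reverse inequality follows from (P2), because $v_0=u=U^{\omega^A}$ on $S_0=A_R$.

For every compact $K\subset A$, $\int u\,d\gamma_K=\langle\omega^A,\gamma_K\rangle\le\omega^A(\Rn)$. So $M(0)\le\omega^A(\Rn)$. Further, $\gamma_K|_{K'}\le\gamma_{K'}$ for compact $K'\subset K$ by Lemma~\ref{l-easy}(ii). As $u\ge0$, Lusin's theorem gives $\int u\,d\gamma_K\le M(0)$ even if $K\notin\K$. Applying \eqref{zero} and Lemma~\ref{l-expl} to $\sigma_j$, we therefore get $\sigma_j^A(\Rn)\le M(0)$. Letting $j\to\infty$ yields $M(0)=\omega^A(\Rn)$. The statement on the sign of $c_{A,f}$ now follows from Theorem~\ref{th-gen}.

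\emph{Step 3: comparison of $\mu_t$ and $\omega^A$.} From now on assume \eqref{fin}, which is necessary for solvability. We show that
\begin{equation}\label{comp}
(1-t/s)\,\omega^A|_{S_s}\le\mu_t\le\omega^A\qquad\text{if }\max(0,\ell_\infty)<t<s.
\end{equation}
For $\sigma_j$ in place of $\omega$, \eqref{xi} and \eqref{zero} give $\xi_t^j\le\xi_0^j=\sigma_j^A$. The upper bound follows by Lemma~\ref{l-mon} and (P4).

For the lower bound, let $\nu:=\mu_t+t\gamma_{S_t}\in\E(S_t)$. Then $U^\nu=u=U^{\omega^A}$ n.e.\ on $S_t$, so $\nu=(\omega^A)^{S_t}$ by (P2) and (P4). Let $K\subset S_s$ be compact and $\sigma:=\omega^A|_K$. Since $U^\sigma\le u$ everywhere and $u=v_t+t$ on $S_t$,
\[\|\sigma\|^2\le\int(v_t+t)\,d\sigma\le\int u\,d\mu_t+t\sigma(K)=\|\mu_t\|^2+tM(t)+t\sigma(K)<\infty.\]
Lemma~\ref{l-easy}(ii) thus gives $\sigma\le\nu$. The same lemma gives $\gamma_{S_t}|_{S_s}\le\gamma_{S_r}$ for $t<r<s$, whence $(s-t)\gamma_{S_t}|_{S_s}\le\mu_t$. So $\sigma\le\nu|_{S_s}\le\frac s{s-t}\mu_t$, which proves \eqref{comp}.

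\emph{Step 4: conclusion.} Let $t>\max(0,\ell_\infty)$. By \eqref{BR} and \eqref{Sg}, $\mu_t$ is concentrated on $\{g>t\}=\bigcup_{s>t}S_s\subset A_R$. By \eqref{comp}, it has the same negligible sets as $\omega^A|_{\{g>t\}}$. So $\mu_t$ is concentrated on $A_f$ if and only if (B) holds. Therefore
\[\ell=\max(L,0).\]
If $c_*(A)=\infty$, then $L\ge\ell_\infty\ge0$. Let $c_*(A)<\infty$. Then $T=\R$, and $\gamma_{A_R}=\gamma_A$ by (P5), (P6) and Lemma~\ref{l-easy}(i). Hence
\begin{equation}\label{neg}
\mu_t=\omega^A+|t|\gamma_A\qquad(t\le0).
\end{equation}
Thus $L=-\infty$ if \eqref{alt1} holds, and $L=\ell$ in all other cases. It remains to apply Theorem~\ref{th-gen}.\qed

\subsection{Proof of Corollary~\ref{cor}}
If $\omega^A\in\E(A)$, then $0\in T$, so \eqref{fin} holds and $\ell=0$. This gives (i). If $M(0)=\omega^A(\Rn)\le1$ and $\lambda_{A,f}$ exists, then $\lambda_{A,f}=\xi_t$ with $t\le0$. So $0\in T$ and $\omega^A=\xi_0\le\lambda_{A,f}$, which gives (ii). If $\omega^A(\Rn)<\infty$, then $rC(r)$ is bounded for $r>0$ by (P3). So \eqref{fin} is equivalent to $\int_0^\infty rC(r)\,dr<\infty$, and (iii) follows from Lemma~\ref{l-fin} and \eqref{zero}.\qed

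\subsection{Proof of Theorem~\ref{th-geo}}
We may assume \eqref{fin}. Let $N$ be the Borel set of those points of $A_R\setminus A$ where $A$ has positive upper density. By \eqref{dens}, every measure in $\E(A_R)$ that vanishes on $N$ is concentrated on $A$.

Lemma~\ref{l-dens}(ii) with $F=A$ and $v=U^\omega-U^{\omega^A}$ gives $\omega^A(N)=0$. By \eqref{comp}, $\mu_t$ is concentrated on $A$ for every $t>\max(0,\ell_\infty)$, so (B) holds for all such $t$. If $c(A)<\infty$, the lemma with $v=1-U^{\gamma_A}$ gives $\gamma_A(N)=0$ as well. By \eqref{neg}, $\omega^A+\gamma_A=\mu_{-1}\in\E(A_R)$, so this measure is concentrated on $A$. Finally, if $\omega^A\in\E$, then \eqref{fin} holds and $\ell_\infty\le0$, so $\ell=0$.\qed

\subsection{Proof of Theorem~\ref{th-big}}
Put $s:=n-\alpha<n-2$. In $\R^m\setminus\{0\}$ the function $|x|^{-s}$ is strictly superharmonic if $s<m-2$. In particular, all potentials are now superharmonic in $\Rn$.

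(i) Let $\sigma_r$ be the uniform probability measure on $\{|x|=r\}$. Its potential is radial, bounded and continuous. Take
\[A:=\{|x|<1/2\}\cup\{|x|=1\},\qquad\omega:=\sigma_{1/2}.\]
Then $I_f(\mu)=\|\mu-\omega\|^2-\|\omega\|^2$, and $\sigma_r\to\omega$ strongly as $r\uparrow1/2$. Since $\omega\notin\E(A)$, there is no solution for $q=1$. By strict superharmonicity, on $\{|x|\le1/2\}$ the potential $U^{\sigma_1}$ exceeds its value on the unit sphere by at least some $\delta>0$. Lemma~\ref{frost} shows that $\sigma_1=\lambda_{A,qf}$ whenever $q\sup U^\omega\le\delta$.

(ii) \emph{Step 1: spherical caps.} Let $d$ be the integer with $s+1<d\le s+2$, so that $2\le d\le n-1$. Let $\Sigma$ be the unit sphere of $\R^{d+1}\subset\Rn$, and $\sigma$ its uniform probability measure. The continuous potential $U^\sigma$ equals a constant $\vartheta$ on $\Sigma$, and $\vartheta<U^\sigma(0)=1$ because $s<d-1$. For $-1<r<1$ put $\Sigma_r:=\{x\in\Sigma:x_1\ge r\}$.

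The inversion centered at $(-1,0,\dots,0)$ maps $\Sigma$ onto a $d$-plane and $\Sigma_r$ onto a closed ball in it. On that plane, $|x-y|^{-s}$ is the Riesz kernel of order $d-s\in(1,2]$, so Section~\ref{sec-pre} applies there. The Kelvin transformation preserves energy and inequalities between potentials \cite[Section~IV.5.19]{L}. Sweep the Kelvin transform of $\sigma/\vartheta$ onto the ball and transform back. This gives $\gamma_r\in\E(\Sigma_r)$ with
\[U^{\gamma_r}=1\text{ on }\Sigma_r,\qquad U^{\gamma_{r'}}\le U^{\gamma_r}\le1\text{ on }\Sigma\ \ (r<r'),\qquad\gamma_r\ge\vartheta^{-1}\sigma|_{\Sigma_r}.\]
The last inequality comes from Lemma~\ref{l-easy}(ii). It shows that the measures $\gamma_r$ and $\sigma/\vartheta$ have pairwise different supports, so no two of their potentials agree $\sigma$-a.e.

Let $x\in\R^{d+1}$, $|x|<1$. The inversion centered at $x$ maps $\Sigma$ onto a sphere. The Kelvin transform of a suitable uniform measure on that sphere is a measure $\beta_x$, equivalent to $\sigma$, with $U^{\beta_x}(y)=|x-y|^{-s}$ on $\Sigma$. Hence
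\begin{equation}\label{strict}
U^{\gamma_r}(x)=\int U^{\gamma_r}\,d\beta_x\quad\text{is strictly decreasing in }r.
\end{equation}
Choose $-1<t_1<t_2<1$ with $\sigma(\Sigma_{t_2})>\vartheta$. For $t\in[t_1,t_2]$ we have $U^{\gamma_t}(0)=\gamma_t(\Rn)>1$, whereas $U^{\gamma_t}(y)<1$ for some $y\in\Sigma\setminus\Sigma_t$. So there is a point $z_t$ of the open segment $(0,y)$ with $U^{\gamma_t}(z_t)=1$.

For $-1\le t<1$ put $\nu_t:=\int_t^1\gamma_r\,dr$ and $p_t:=t+U^{\nu_t}$. Then
\[p_t-p_{t'}=\int_{t'}^t(1-U^{\gamma_r})\,dr.\]
Thus $p_t\ge p_{-1}$ on $\Sigma$, with equality on $\Sigma_t$. By \eqref{strict}, for $t\in[t_1,t_2]$ the function $r\mapsto p_r(z_t)$ attains its minimum only at $r=t$.

\emph{Step 2: the set and the field.} The function $q(t):=1/\nu_t(\Rn)$ is continuous and strictly increasing. Let $q_i:=q(t_i)$. Given $Q$, put $Q':=q^{-1}(Q)$ and $H:=\min_{t\in Q'}p_t$. The function $H$ is continuous in $B:=B(0,1)\subset\Rn$. Let $D_1,D_2,\dots$ be all the $(n-1)$-spheres in $B$ with rational centers and radii. Define $A:=\Sigma\cup\bigcup_kD_k$ and $f:=-u$, where $u:=0$ off $A$ and
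\[u:=p_{-1}\ \text{ on }\Sigma,\qquad u:=H-1/k\ \text{ on }D_k\setminus\textstyle\bigcup_{j<k}D_j.\]

Let $t\in[t_1,t_2]$, $q:=q(t)$, and $\lambda:=q\nu_t$. Then $U^\lambda+qf=q(p_t-u)-qt$. By Lemma~\ref{frost}, $\lambda=\lambda_{\Sigma,qf}$. If $t\in Q'$, then also $p_t\ge H>u$ on $A\cap B$, so $\lambda=\lambda_{A,qf}$.

Conversely, suppose that $\lambda':=\lambda_{A,qf}$ exists, and let $c':=c_{A,qf}$. Then $U^{\lambda'}\ge c'+q(H-1/k)$ a.e.\ on $D_k$ with respect to surface measure. Inside $D_k$, the superharmonic function $U^{\lambda'}$ majorizes its Poisson integral. Every point of $B$ is enclosed by spheres $D_k$ with arbitrarily small radii and arbitrarily large $k$. Hence
\[U^{\lambda'}\ge c'+qH\quad\text{on }B.\]
In particular $U^{\lambda'}+qf>c'$ on $A\cap B$, so $\lambda'$ is concentrated on $\Sigma$. By uniqueness, $\lambda'=\lambda$ and $c'=-qt$. The last display becomes $p_t\ge H$ on $B$. At the point $z_t$ this forces $t\in Q'$, that is, $q\in Q$.\qed

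\section{Examples}\label{sec-ex}

The first example shows that, without $(\mathcal H_3)$, Theorem~\ref{th-Z} fails on \emph{every} set of infinite capacity, even for a bounded field.

\begin{example}\label{ex1}
Let $c_*(A)=\infty$. Outside any ball, $A$ contains a compact set of capacity at least $1$. Cutting it into small pieces and adding them one at a time, we find one of capacity in $[1,2]$. Choose such sets $K_j$ receding so fast that
\[\sum_jU^{\gamma_{K_j}}(0)<\infty,\qquad\sum_{i<j}\langle\gamma_{K_i},\gamma_{K_j}\rangle\le1.\]
By the first condition, $F:=\bigcup K_j$ has an equilibrium measure $\omega\in\MM$ in the extended sense of \cite[Section~3.2]{Z}. Thus $U^\omega\le1$, with equality n.e.\ on $F$. By the second condition and (P3), $c(F)\ge k^2/(2k+2)$ for all $k$.

So $C(r)=\infty$ for $r<1$, and $C(r)=0$ for $r\ge1$. Hence $\omega^A(\Rn)=\infty$ by (P3), while $\ell\ge1$ and $M(\ell)=0$. For the field $-qU^\omega$, the infimum in Problem~\ref{pr} is finite and not attained, whatever $q>0$ is.
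\end{example}

The remaining two examples show that Theorem~\ref{th-geo} is sharp.

\begin{example}\label{ex2}
Let $\alpha=2$, let $A$ be open, and let $\omega(A)=0$. Then the problem with $f=-U^\omega$ has no solution. Indeed, $U^{\omega^A}=U^\omega$ is harmonic in $A$, and so is $U^{\gamma_A}$ if $c(A)<\infty$. Hence neither $\omega^A$ nor $\gamma_A$ charges $A$. By \eqref{xi}, \eqref{comp} and \eqref{neg}, no $\xi_t$ charges $A$.
\end{example}

\begin{example}\label{ex3}
Let $\alpha<2$, and let $\eta(r)\to0$ as $r\to0$. There is a bounded open set $A$ with
\[|A\cap B(x,r)|\ge\eta(r)r^n\quad\text{for all }x\in\overline A\text{ and all small }r,\]
on which the problem with $f=-U^\omega$ is unsolvable whenever $\omega(\Rn)<1$.

Let $D:=(0,1)^n$, and fix $b_0>0$ such that $|D\cap B(x,r/2)|\ge b_0r^n$ for $x\in\overline D$ and $r\le1$. For $k\ge1$, divide $D$ into equal cubes of diameter $\delta_k\le1/2$. In each of them take the concentric open cube occupying the fraction $2^{-k-1}$ of its volume, and let $A_k$ be the union of these. Choose $\delta_k\downarrow0$ so fast that
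\[\eta(r)\le b_02^{-k-2}\ \text{ for }r\le2\delta_k,\qquad\bigl\|2^{k+1}1_{A_k}dx-1_Ddx\bigr\|\le1/k.\]
The second requirement can be met because $2^{k+1}1_{A_k}\to1_D$ weakly in $L^2(D)$ as $\delta_k\to0$, and the kernel defines a compact operator on $L^2(D)$.

Put $A:=\bigcup A_k$. For $x\in\overline D$ and $2\delta_{k+1}\le r\le2\delta_k$, the cubes of generation $k+1$ contained in $B(x,r)$ cover $D\cap B(x,r/2)$. This gives the stated volume bound. Since $A_R$ is stable, $|D\setminus A_R|=0$, whereas $|A|\le1/2$. Lemma~\ref{l-dens}(i) with $F=A_R$ and $v=1-U^{\gamma_A}$ now yields $\gamma_A(A_R\setminus A)>0$. So \eqref{alt1} fails. Condition \eqref{alt2} fails too, because $M(\ell)\le\omega(\Rn)<1$.
\end{example}

\end{document}
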